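\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\eqdef}{\triangleq}
\newcommand{\rd}{\mathsf{d}}
\DeclareMathOperator{\rmc}{RM}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{On the Covering Radii of \\ High-Rate Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic value of the covering radius, and of the generalized covering radii, of binary Reed-Muller codes of high rate. If $(\log m)^C\leq m-r\leq(\frac12-\delta)m$ and $t=o(m)$, then the $t$-th covering radius of $\rmc(r,m)$ is $(1+o(1))\,tK/\log_2(2^m/K)$, where $K$ is the redundancy. This matches the ball-covering bound. For $r=\alpha m$ with $\alpha>\frac12$, the order of magnitude was unknown even for $t=1$. When $s=m-r$ is constant, we reduce the ratio between the upper and lower bounds from $s-1$ to $1+\frac{1}{s-2}$. The proofs use the polynomial Freiman-Ruzsa theorem to fill the space of syndromes with entropy, at the optimal number of bits per error, and then pass from most syndromes to all of them.
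\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} generalized covering radii of a linear code were defined by Elimelech, Firer, and Schwartz~\cite{EFS}. The $t$-th of them is the number of columns of a parity-check matrix that are needed, in the worst case, to span $t$ given syndromes. It measures the access complexity of answering $t$ linear queries together, and for $t=1$ it is the ordinary covering radius. Counting gives a lower bound, the ball-covering bound, and codes whose rate asymptotically meets this bound exist for every fixed $t$~\cite{LSW}. Far less is known about specific families of codes.

Let $R_t(r,m)$ be the $t$-th covering radius of the binary Reed-Muller code $\rmc(r,m)$. Building on the bounds of Cohen and Litsyn for $t=1$~\cite{CL,CHLL}, Elimelech, Wei, and Schwartz~\cite{EWS} studied $R_t(r,m)$ in several asymptotic regimes. In two of them the rate tends to $1$. For constants $t$, $\frac12<\alpha<1$, and $s\geq3$, they showed that
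\begin{gather}
\Omega\big(m^{-3/2}\,2^{mH_2(\alpha)}\big)\leq R_t(\alpha m,m)\leq O\big(2^{mH_2(\alpha)}\big),\label{eq:old1}\\
(1-o(1))\frac{t\,m^{s-2}}{(s-1)!}\leq R_t(m-s,m)\leq(1+o(1))\frac{t\,m^{s-2}}{(s-2)!}.\label{eq:old2}
\end{gather}
Bounding the radius by the redundancy narrows the gap in~\eqref{eq:old1} to a factor of order $m$. The upper bound in~\eqref{eq:old2} is tight for $s=3$ and $t=1$~\cite{McL}. Short codes with $s=4$ were studied in~\cite{DMT}, and covering algorithms in~\cite{EWS,LR}. To the best of our knowledge, neither asymptotic gap has been narrowed any further. It has thus remained open whether high-rate Reed-Muller codes cover the space nearly as well as their size allows.

In this paper we show that they do. Our contributions, which are collected in Table~\ref{tab:summary}, are as follows:
\begin{enumerate}
\item We prove that $R_t(r,m)$ is within a factor of $1+o(1)$ of the ball-covering bound whenever $(\log m)^C\leq m-r\leq(\frac12-\delta)m$ and $t=o(m)$, where $C$ is an absolute constant and $\delta>0$ is fixed (Theorem~\ref{th:main}). In particular, \eqref{eq:old1} is replaced by
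\[
R_t(\alpha m,m)=(1+o(1))\,\frac{t}{(2\alpha-1)(1-H_2(\alpha))}\sqrt{\frac{1-\alpha}{2\pi\alpha}}\cdot\frac{2^{mH_2(\alpha)}}{m^{3/2}}.
\]
\item For every constant $s\geq4$, we divide the upper bound in~\eqref{eq:old2} by $s-2$ (Theorem~\ref{th:fixed}). The remaining gap, $\frac{s-1}{s-2}$, tends to $1$ as $s$ grows.
\end{enumerate}

Both proofs start with a random error pattern that is determined by its syndrome, but occupies only a small part of the redundancy. We combine independent copies of it so that the occupied part grows while the entropy per error hardly drops. Once most syndromes are covered, all of them are covered up to a correction from a small fixed subspace. These corrections are then shared by many sub-blocks, which makes their cost negligible.

Several ingredients come from the study of Reed-Muller codes on noisy channels. The initial error pattern is decoded by a majority vote over subspaces, as in the work of Reeves and Pfister~\cite{RP} and of Abbe and Sandon~\cite{AS}. Abbe, Sandon, Shashkov, and Viazovska~\cite{ASSV} were the first to combine the polynomial Freiman-Ruzsa theorem~\cite{GGMT} with the symmetries of these codes, and Lemma~\ref{lem:looks} iterates a variant of their inequality. Those papers treat random errors at a constant rate. Here the redundancy is an exponentially small (in $m$) fraction of the length, and every coset has to be covered.

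Section~\ref{sec:prelim} fixes notation and lists the tools that we use. The bounds are proved in Section~\ref{sec:bounds}, and Section~\ref{sec:conc} describes what remains open.

\section{Preliminaries}
\label{sec:prelim}

Logarithms and entropies are taken in base $2$. We write $H(X)$ for the Shannon entropy, and $H_2$ for the binary entropy function. A binary vector is identified with its support, $[m]\eqdef\{1,\dots,m\}$, and $x^S\eqdef\prod_{i\in S}x_i$. All vector spaces are finite and over $\F_2$.

\subsection{The generalized covering radii}

\begin{definition}[\cite{EFS}]
Fix a full-rank parity-check matrix of a binary linear code, and let $V$ be the space of syndromes. The weight $\|z\|$ of $z=(z_1,\dots,z_t)\in V^t$ is the least number of columns whose span contains $z_1,\dots,z_t$. The $t$-th covering radius is $R_t\eqdef\max_{z\in V^t}\|z\|$.
\end{definition}

Taking unions of sets of columns gives $R_t\leq tR_1$. For $t=1$, $\|z\|$ is the least weight of a word with syndrome $z$. We fix one such word for each $z$, and call it the \emph{leader} of $z$. The next lemma is the classical greedy argument for linear covering codes~\cite{Coh}.

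\begin{lemma}
\label{lem:greedy}
Let $B$ contain all but a fraction $\xi$ of a vector space $V$. If $\xi^{2^\nu}<1/|V|$, then $B+W=V$ for some subspace $W$ of dimension at most $\nu$.
\end{lemma}
\begin{IEEEproof}
On average over $g\in V$, the set $B\cup(B+g)$ misses a fraction $\xi^2$ of $V$. Choose the best $g$, and repeat $\nu$ times.
\end{IEEEproof}

\subsection{Reed-Muller codes}

The dual of $\rmc(r,m)$ is $\rmc(d,m)$, where $d=m-r-1$, and it is convenient to work with $d$. Define
\[
K(d,m)\eqdef\sum_{i=0}^{d}\binom mi,\qquad L(d,m)\eqdef m-\log K(d,m),\qquad \rho_t(d,m)\eqdef R_t(m-d-1,m).
\]
The syndrome of a word $u:\F_2^m\to\F_2$ is
\[
\sigma_d(u)\eqdef\Big(\sum_x u(x)\,x^S\Big)_{|S|\leq d}\in V(d,m)\eqdef\F_2^{K(d,m)}.
\]
It determines $\sum_x u(x)q(x)$ for every polynomial $q$ of degree at most $d$. For $d<0$ we set $K(d,m)=0$. Pascal's rule gives
\begin{equation}
\label{eq:K1}
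2K(d-1,m-1)\leq K(d,m)\leq(m+1)K(d-1,m-1),\qquad 1\leq d\leq m.
\end{equation}
If $d\leq(1-\delta)m/2$, then $\binom m{i-1}\leq(1-\delta)\binom mi$ for all $i\leq d$. Together with $K(d,m)\leq2^{mH_2(d/m)}$, this shows that in this range
\begin{equation}
\label{eq:K2}
K(d-1,m)\leq(1-\delta)K(d,m),\qquad \binom md\geq\delta K(d,m),\qquad L(d,m)=\Omega_\delta(m).
\end{equation}

The affine group of $\F_2^m$ acts linearly on $V(d,m)$ and permutes the columns of the parity-check matrix. Hence the group $G=\mathrm{AGL}_m(\F_2)\times\mathrm{GL}_t(\F_2)$ acts on $V(d,m)^t$ and preserves $\|\cdot\|$. The \emph{top layer} $\Lambda(d,m)$ is the kernel of the truncation $V(d,m)\to V(d-1,m)$. It is invariant and has dimension $\binom md$. The following is well known.

\begin{lemma}
\label{lem:irr}
The only $G$-invariant subspaces of $\Lambda(d,m)^t$ are $0$ and $\Lambda(d,m)^t$.
\end{lemma}
\begin{IEEEproof}
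Since $\mathrm{GL}_t(\F_2)$ spans all $t\times t$ matrices, we may take $t=1$. We may also pass to the dual space, $\rmc(d,m)/\rmc(d-1,m)$. Let $E_{ij}$ be the substitution $x_i\mapsto x_i+x_j$ minus the identity. It replaces $x_i$ by $x_j$ in each monomial containing $x_i$ but not $x_j$, and kills all other monomials. Thus $E_{ji}E_{ij}$ is the projection onto the former monomials. Products of such projections isolate any single monomial, and permuting the variables then gives all monomials.
\end{IEEEproof}

\begin{lemma}
\label{lem:flats}
Let $\mathcal S$ be a family of subsets of $[m]$, each of size less than $d$. Suppose that $z\in V(d,m)$ is supported on $\mathcal S$ and on $d$-sets that contain a $(d-1)$-set from $\mathcal S$. Then $\|z\|\leq2^d|\mathcal S|$. In particular, $\rho_1(d,m)\leq2^dK(d-1,m)$.
\end{lemma}
\begin{IEEEproof}
Let $a\in\F_2^m$ vanish on $S$, and consider the $2^{|S|}$ points that agree with $a$ outside $S$. Their syndrome at $T$ is $a^{T\setminus S}$ if $T\supseteq S$, and $0$ otherwise. For $|S|=d-1$, a suitable $a$ therefore sets all the coordinates $S\cup\{i\}$ as we wish. The choice $a=0$ changes only the coordinate $S$. Two such subcubes for each $S\in\mathcal S$ suffice.
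\end{IEEEproof}

We shall often apply the $(u,u+v)$ decomposition $b$ times at once. Write $m=b+n$, and split a word $u$ on $\F_2^b\times\F_2^n$ into \emph{blocks} $u_x$, $x\subseteq[b]$, each a word on $\F_2^n$. We call $|x|$ the \emph{level} of the block. Then $\sigma_d(u)$ is the list
\begin{equation}
\label{eq:tri}
\sum_{x\supseteq S}\sigma_{d-|S|}(u_x),\qquad S\subseteq[b].
\end{equation}
This system is triangular. Once the blocks of higher levels are known or chosen, the entry $S$ is a condition on $\sigma_{d-|S|}(u_S)$ alone. The share of level $j$ in the redundancy is
\[
\pi_j\eqdef\binom bj\frac{K(d-j,n)}{K(d,m)},\qquad \sum_j\pi_j=1.
\]

\begin{lemma}
\label{lem:levels}
Let $d\leq(1-\delta)m/2$, $\mu=bd/m$, and $0<\zeta\leq1$. Then $\sum_{|j-\mu|>\zeta\mu}\pi_j\leq3\exp(-\delta\zeta^2\mu/10)$.
\end{lemma}
\begin{IEEEproof}
We have $\pi_j=\Pr[|S\cap[b]|=j]$, where $S$ is uniform among the subsets of $[m]$ of size at most $d$. By~\eqref{eq:K2}, $|S|\leq(1-\zeta/2)d$ with probability at most $\exp(-\delta\zeta d/2)$. Given any larger value of $|S|$, the variable $|S\cap[b]|$ is hypergeometric with mean in $[(1-\zeta/2)\mu,\mu]$. By the Chernoff bound, it deviates from its mean by more than $\zeta\mu/2$ with probability at most $2\exp(-\zeta^2\mu/10)$.
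\end{IEEEproof}

\subsection{Entropy and concentration}

The Ruzsa distance between two distributions on a vector space is $\rd[X;Y]\eqdef H(X+Y)-\frac12H(X)-\frac12H(Y)$, where $X$ and $Y$ are independent. It is symmetric and non-negative, and it satisfies the triangle inequality (see~\cite{GGMT}). We write $\mathcal U_W$ for the uniform distribution on $W$. We use the polynomial Freiman-Ruzsa theorem in its entropic form.

\begin{theorem}[{\cite[Theorem~1.8]{GGMT}}]
\label{th:pfr}
For any random variables $X$ and $Y$ in $\F_2^D$, there is a subspace $W$ such that $\rd[X;\mathcal U_W]+\rd[Y;\mathcal U_W]\leq11\,\rd[X;Y]$.
\end{theorem}

We also need the tail bound for read-$k$ families, and the inequalities of Marton and McDiarmid.

\begin{lemma}[\cite{GLSS}]
\label{lem:readk}
Consider finitely many events, each of probability at most $\frac14$, and each determined by a subset of a collection of independent variables. If every variable is used by at most a fraction $\theta$ of the events, then the probability that at least half of the events occur is at most $(3/4)^{1/(2\theta)}$.
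\end{lemma}

\begin{lemma}[see \cite{BLM}]
\label{lem:conc}
Let $F:\F_2^K\to\mathbb R$ be $1$-Lipschitz in the Hamming metric, let $X$ be uniform on $\F_2^K$, and let $Z$ be any random element of $\F_2^K$. Then $\E F(X)\leq\E F(Z)+\sqrt{K(K-H(Z))}$, and $\Pr[F(X)>\E F(X)+a]\leq\exp(-2a^2/K)$ for all $a>0$.
\end{lemma}

\section{Bounds}
\label{sec:bounds}

We first give the lower bound and the entropy inequality on which both upper bounds rest. We then treat constant $m-r$, where the method is simplest, and finally growing $m-r$.

\subsection{The ball-covering bound and sources}

\begin{lemma}
\label{lem:lower}
For $0\leq d<m$ and $t\geq1$,
\[
\rho_t(d,m)\geq\frac{tK(d,m)}{L(d,m)+t+\log(3m+9)}.
\]
\end{lemma}
\begin{IEEEproof}
Let $R=\rho_t(d,m)$ and $K=K(d,m)$. Counting gives $2^{tK}\leq\binom{2^m}{R}2^{tR}$, so $tK\leq R\,(t+\log(3\cdot2^m/R))$. This implies $R\geq K/(m+3)$, which we substitute into the logarithm.
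\end{IEEEproof}

Thus, for $t=1$, a column is worth at most about $L(d,m)$ bits of the syndrome. We aim to construct random syndromes that have almost full entropy and achieve this ratio.

\begin{definition}
An \emph{$(h,c)$-source for $(d,m)$ with $t$ rows} is a random $Z\in V(d,m)^t$ such that
\[
H(Z)\geq h\,tK(d,m),\qquad \E\|Z\|\leq c\,tK(d,m).
\]
If the number of rows is not mentioned, it is $1$. The source is \emph{normal} if its distribution is $G$-invariant and $H(Z)=h\,tK(d,m)$.
\end{definition}

Entropy is concave, so by mixing sources we may take convex combinations of the pairs $(h,c)$, including the pair $(0,0)$ of the constant $0$. Any $(h,c)$-source can be made normal: average it over $G$, and then mix it with the constant $0$ until the entropy has the required value.

The next lemma says that the sums $Z_1+Z_i$ reveal much of the top layer of $Z_1$, as long as that layer is not uniform. Each doubling of $k$ is a polarization step in the sense of Ar{\i}kan~\cite{Ari}.

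\begin{lemma}
\label{lem:looks}
Let $Z_1,Z_2,\dots$ be independent, with a common $G$-invariant distribution on $V(d,m)^t$. Put $\Lambda=\Lambda(d,m)^t$, $D=\dim\Lambda$, and
\[
T_k\eqdef(Z_1\bmod\Lambda,\ Z_1+Z_2,\ \dots,\ Z_1+Z_k),\qquad a_k\eqdef H(Z_1\mid T_k).
\]
If $a_1<D$ and $k$ is a power of $2$, then
\[
\frac{a_k}{D-a_k}\leq k^{-1/20}\,\frac{a_1}{D-a_1}.
\]
\end{lemma}
\begin{IEEEproof}
Given $T_k=\tau$, the variable $Z_1$ lies in a coset of $\Lambda$. Let $X_\tau$ be its conditional distribution, translated into $\Lambda$, and let $\Delta=\E\,\rd[X_\tau;X_{\tau'}]$ for independent samples $\tau,\tau'$ of $T_k$. Form $T_k'$ from $Z_{k+1},\dots,Z_{2k}$ in the same way as $T_k$. Then $T_{2k}$ and $(T_k,T_k',Z_1+Z_{k+1})$ determine each other, so
\[
a_{2k}=H(Z_1,Z_{k+1}\mid T_k,T_k')-H(Z_1+Z_{k+1}\mid T_k,T_k')=a_k-\Delta.
\]

For a subspace $W\subseteq\Lambda$, define
\[
\phi(W)\eqdef\E\,\rd[X_\tau;\mathcal U_W]=H(Z_1\bmod W\mid T_k)+\tfrac12\dim W-\tfrac12a_k.
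\]
Choose $\tau_0$ with $\E\,\rd[X_\tau;X_{\tau_0}]\leq\Delta$, and then $\tau_1$ with $\rd[X_{\tau_1};X_{\tau_0}]\leq\Delta$. Theorem~\ref{th:pfr} gives a subspace $W$ with $\rd[X_{\tau_0};\mathcal U_W]\leq11\Delta$. By the triangle inequality, $\min\phi\leq12\Delta$.

Submodularity of entropy gives $\phi(W+W')+\phi(W\cap W')\leq\phi(W)+\phi(W')$. Hence the sum of all the minimizers of $\phi$ is a minimizer. This sum is $G$-invariant, because $\phi(gW)=\phi(W)$ for $g\in G$. By Lemma~\ref{lem:irr} it is $0$ or $\Lambda$, and so $\min\phi=\frac12\min\{a_k,D-a_k\}$. Therefore
\[
a_{2k}\leq a_k-\tfrac1{24}\min\{a_k,D-a_k\}.
\]
Doubling $k$ thus multiplies $a_k/(D-a_k)$ by at most $\frac{24}{25}<2^{-1/20}$.
\end{IEEEproof}

\subsection{The case where $m-r$ is constant}

Here we bound the ordinary covering radius by means of generalized covering radii whose order is proportional to $m$. In this subsection $d$ is fixed and $m\to\infty$. The constants in $O(\eps)$, $O(\sqrt\eps)$, and $O(\zeta^2)$ depend only on $d$.

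\begin{lemma}
\label{lem:inter}
Fix $d\geq2$ and $0<\eps<\frac12$. For all large $m$ there is a $(1-\eps,(1+O(\eps))/m)$-source for $(d,m)$ with $t_0$ rows, where $t_0$ is bounded in terms of $d$ and $\eps$.
\end{lemma}
\begin{IEEEproof}
Write $K=K(d,m)$ and $b=\lfloor\eps m\rfloor$. For each $x\in\F_2^b$ of weight $d-1$, take one point $(x,y_x)$, where the $y_x\in\F_2^{m-b}$ are uniform and independent. The syndrome of this set of points reveals every $y_x$. It is therefore an $(h,h/(m-b))$-source with $h=(m-b)\binom b{d-1}/K\geq\lambda$, for a constant $\lambda=\lambda(d,\eps)>0$.

Let $\eta=\eps/(1+\ln(1/\lambda))$, and let $k$ be a power of $2$ with $k^{-1/20}\leq\eps\eta/4$. Suppose we have a normal $(h,c)$-source with $t$ rows, where $\lambda\leq h\leq1-\eps$. Take independent copies $Z_0,\dots,Z_k$ of it, and set
\[
Y=(Z_0+Z_1,\dots,Z_0+Z_k)\in V(d,m)^{kt}.
\]
Then $\|Y\|\leq\sum_{i=0}^k\|Z_i\|$. In the notation of Lemma~\ref{lem:looks},
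\[
H(Y)=(k+1)htK-H(Z_1\mid Y)\geq(k+1)htK-tK(d-1,m)-a_k.
\]
For large $m$ we have $K(d-1,m)\leq\eta\lambda K/2$. Since $a_1\leq htK$, it follows that $D-a_1\geq\eps tK/2$, and Lemma~\ref{lem:looks} gives $a_k\leq\eta htK/2$. So $Y$ is a source with $kt$ rows and parameters
\[
h'=\Big(1+\frac{1-\eta}{k}\Big)h,\qquad c'=\Big(1+\frac1k\Big)c.
\]
After at most $4k\ln(1/\lambda)+1$ such steps, $h$ exceeds $1-\eps$. Each step multiplies $c/h$ by at most $1+\eta/k$, so altogether $c/h$ grows by a factor of at most $\exp(5\eps)$.
\end{IEEEproof}

We next turn entropy into covering. The argument is a form of extraction from a block source with a common seed~\cite{CG}.

\begin{prop}
\label{prop:larget}
Fix $d\geq2$, and write $K=K(d,m)$. Then, uniformly in $t$,
\[
\rho_t(d,m)\leq(1+o(1))\frac{tK}{m}+o(K).
\]
\end{prop}
\begin{IEEEproof}
Fix a small $\eps$, and let $Z=(Z_1,\dots,Z_{t_0})$ be the source of Lemma~\ref{lem:inter}. Let $\ell_i=K+\log\Pr(Z_i\mid Z_1,\dots,Z_{i-1})$, evaluated at the sampled values. Then $\sum_i\E\ell_i\leq\eps t_0K$, and $\Pr[\ell_i<-a]\leq2^{-a}$ for all $a>0$. Hence $\sum_i\E\max\{\ell_i,0\}\leq2\eps t_0K$ for large $m$.

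Obtain $Z'$ from $Z$ by replacing each row for which $\ell_i>\sqrt\eps K$ with a fresh uniform syndrome. On average at most $2\sqrt\eps t_0$ rows are replaced. By Lemma~\ref{lem:flats} each of them has weight $O(K/m)$, so
\[
\E\|Z'\|\leq w\eqdef(1+O(\sqrt\eps))\,t_0K/m.
\]
Given the preceding rows of $Z'$, no value of $Z_i'$ has probability above $2^{-K+\sqrt\eps K+1}$.

Let $X$ be any distribution on $V(d,m)$ obeying this last bound, and let $W$ be the span of $M=\lceil2^{d+1}\sqrt\eps K\rceil$ independent uniform columns. The characters of $V(d,m)$ correspond to the polynomials $q$ of degree at most $d$, and a non-zero $q$ equals $1$ on at least a fraction $2^{-d}$ of the points. By Parseval's identity, the expected $\chi^2$-distance of $X\bmod W$ from the uniform distribution is
\[
\sum_{q\neq0}\big(\E(-1)^{\langle q,X\rangle}\big)^2\Pr[q\perp W]\leq2^{\sqrt\eps K+1}(1-2^{-d})^M=o(1).
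\]
Apply this to each row of $Z'$, conditioned on the preceding rows. Since $t_0$ is bounded, there is a choice of $W$ for which $Z'\bmod W^{t_0}$ is within $o(1)$ of uniform in total variation.

Let $B=\{z\in V(d,m)^{t_0}:\|z\|\leq(1+\sqrt\eps)w\}$. By Markov's inequality $\Pr[Z'\in B]\geq\sqrt\eps/2$, so $B+W^{t_0}$ has density at least $\sqrt\eps/3$. By Lemma~\ref{lem:greedy}, adding the span of $O_{d,\eps}(\log m)$ further vectors gives the entire space. Each of these vectors has weight $O(t_0K/m)$. We have thus found a fixed set of $M+o(K)$ columns such that any $t_0$ syndromes are spanned by this set and at most $(1+\sqrt\eps)w$ more columns.

Splitting $t$ syndromes into $\lceil t/t_0\rceil$ groups now gives $\rho_t(d,m)\leq(1+O(\sqrt\eps))tK/m+O(\sqrt\eps)K$ for all large $m$ and all $t$. Since $\eps$ is arbitrary, the claim follows.
\end{IEEEproof}

\begin{theorem}
\label{th:fixed}
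For every constant $s\geq4$, and $t=o(m)$,
\[
(1-o(1))\frac{t\,m^{s-2}}{(s-1)!}\leq R_t(m-s,m)\leq\Big(\frac{s-1}{s-2}+o(1)\Big)\frac{t\,m^{s-2}}{(s-1)!}.
\]
\end{theorem}
\begin{IEEEproof}
Put $d=s-1$. The lower bound follows from Lemma~\ref{lem:lower}, and for the upper bound we may take $t=1$. Fix a small $\zeta>0$, let $b=\lfloor\zeta m\rfloor$ and $n=m-b$, and write points as $(x,y)\in\F_2^b\times\F_2^n$. We match a given syndrome in three steps.

First, its coordinates of degree exactly $1$ in $x$ form $b$ syndromes in $V(d-1,n)$. They are spanned by the columns of at most $\rho_b(d-1,n)$ points $y_l$. If $x_l\in\F_2^b$ lists the coefficients of the $l$-th column, then the points $(x_l,y_l)$ match all these coordinates. Second, since $d\geq3$, Lemma~\ref{lem:flats} corrects the coordinates of degree at least $2$ in $x$ with $O(b^2m^{d-3})$ points, and changes no others. Third, we correct the coordinates of degree $0$ in $x$ with points of the form $(0,y)$, again changing no others. Thus
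\[
\rho_1(d,m)\leq\rho_b(d-1,n)+O(\zeta^2)m^{d-1}+\rho_1(d,n).
\]
Let $\kappa=\limsup_m\rho_1(d,m)/m^{d-1}$, which is finite by Lemma~\ref{lem:flats}. Proposition~\ref{prop:larget} gives
\[
\kappa\leq\frac{\zeta}{(d-1)!}+O(\zeta^2)+(1-\zeta)^{d-1}\kappa.
\]
Letting $\zeta\to0$, we get $\kappa\leq\frac{1}{(d-1)\,(d-1)!}=\frac{s-1}{s-2}\cdot\frac1{(s-1)!}$.
\end{IEEEproof}

\subsection{The case where $m-r$ grows}

When $d$ is comparable to $m$, the coordinates of degree at least $2$ in $x$ are no longer negligible, and neither are the layers below the top one. We therefore amplify the entropy inside the triangular system~\eqref{eq:tri}. We start with a source that has the optimal number of bits per column, but very little entropy.

\begin{lemma}
\label{lem:base}
Let $j=\lceil\log(10m)\rceil\leq d\leq m/2$. Then $(d,m)$ has an $(h,h/L(d,m))$-source for every $0\leq h\leq(m+1)^{-j}$.
\end{lemma}
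\begin{IEEEproof}
Write $K'=K(d-j,m-j)$ and $L=L(d,m)$, and define $p<\frac12$ by $2^{m-j}H_2(p)=K'/2$. Let $U$ be a word on $\F_2^m$ with independent Bernoulli$(p)$ entries. We show that $\sigma_d(U)$ almost determines $U$.

Let $F$ be an affine subspace of codimension $j$. Its indicator has degree $j$, so $\sigma_d(U)$ determines $Z=\sigma_{d-j}(U|_F)\in V(d-j,m-j)$. Let $v_y$ be the column of $y\in F$ in this space. By symmetry, $H(Z\mid Z\bmod v_y)$ does not depend on $y$. The chain rule, applied in a basis made of $K'$ columns, shows that it is at most $H(Z)/K'\leq\frac12$.

Fix $y$, and write $Z=Z'+U(y)v_y$, where $Z'$ depends only on the entries in $F\setminus\{y\}$. Conditioning on $U(y)$ gives $H(Z'\mid Z'\bmod v_y)\leq\frac12$. From each pair $\{z,z+v_y\}$, put in a set $\Omega$ exactly one element, a more likely one as a value of $Z'$. Since $\min\{q,1-q\}\leq H_2(q)/2$, we have $\Pr[Z'\notin\Omega]\leq\frac14$. Guess $U(y)=0$ if $Z\in\Omega$, and $U(y)=1$ otherwise. The guess is wrong exactly when $Z'\notin\Omega$.

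Now take a majority vote over all $F$ that contain $y$. Every other point lies in at most a fraction $2^{-j}$ of them. By Lemma~\ref{lem:readk}, the vote fails with probability at most $(3/4)^{5m}\leq4^{-m}$. So all of $U$ is recovered with probability at least $1-2^{-m}$, and Fano's inequality gives
\[
H(\sigma_d(U))\geq H(U)-2=2^{j-1}K'-2.
\]
By~\eqref{eq:K1}, this is at least $(m+1)^{-j}K(d,m)$, and also $p\leq H_2(p)\leq2^{-L-1}$. Hence
\[
\E\wt(U)=2^mp\leq\frac{2^mH_2(p)}{\log(1/p)}\leq\frac{2^{j-1}K'}{L+1}\leq\frac{2^{j-1}K'-2}{L}.
\]
Mixing $\sigma_d(U)$ with the constant $0$ completes the proof.
\end{IEEEproof}

The next lemma is the main step. Its first part increases the entropy at an almost unchanged cost per bit. Its second part removes the last of the entropy deficiency at almost no cost.

\begin{lemma}
\label{lem:round}
Fix $0<\delta<\frac12$, and let $\eps>0$ be sufficiently small in terms of $\delta$. Let $k$ be the least power of $2$ with $k\geq\eps^{-80-4/\delta}$, and let $\gamma=k^{-3}$. Let
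\[
k^2\leq d\leq(\tfrac12-\delta)m,\qquad b=\lceil2km/d\rceil,\qquad n=m-b,\qquad 0<h\leq1-2^{-1/\eps}.
\]
If $(e,n)$ has an $(h,c)$-source for every $d-3k\leq e\leq d$, then $(d,m)$ has an $(h',c')$-source, where
\begin{itemize}
\item[(a)] $h'=(1+(1-2\eps)\gamma)h$ and $c'=(1+\gamma)c$, if $h\leq1-\eps^2$;
\item[(b)] $1-h'=(1-\gamma)(1-h)$ and $c'=(1+\eps\gamma)c$, if $h>1-\eps^2$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Write $K=K(d,m)$ and $K_e=K(e,n)$. Since $b\leq\delta m$, the bounds~\eqref{eq:K2} hold for all pairs $(e,n)$ with $e\leq d$. A \emph{word of type $e$} is the leader of a fixed normal $(h,c)$-source for $(e,n)$. It is determined by its syndrome $\sigma_e$, its entropy is $hK_e$, and its expected weight is at most $cK_e$.

\emph{The plain source.} Let the blocks $U_x$ be independent words of type $d-|x|$ for $|x|\leq3k$, and zero otherwise. By~\eqref{eq:tri}, $\sigma_d(U)$ determines the blocks one after another, in decreasing order of level. Hence $\sigma_d(U)$ is an $((1-\xi)h,c)$-source, where $\xi=\sum_{j>3k}\pi_j$. Here $\mu=bd/m$ lies in $[2k,2k+1]$. Lemma~\ref{lem:levels}, with $\zeta=\frac14$, shows that $\xi\leq\eps\gamma2^{-1/\eps}$, and that there is a level $j$ with
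\[
\tfrac34\mu\leq j\leq\tfrac54\mu,\qquad \pi_j\geq\frac1{3k}.
\]

Put $g=(1-\eps)h$ in case (a), and $g=2(1-h)/\eps$ in case (b). We shall construct, for some $\beta\geq\gamma$, a source with parameters
\begin{equation}
\label{eq:goal}
\big((1-\xi)h+\beta g,\ (1+\beta)c\big).
\end{equation}
Mixing it with the plain source lowers $\beta$ to $\gamma$ in case (a), or to $\eps\gamma$ in case (b). By the bound on $\xi$, this proves the lemma.

Let $e=d-j$, and let $Q$ be a word of type $e$. For $f\leq e$ define the deficiency $\Delta_f=K_f-H(\sigma_f(Q))$, so that $\Delta_e=(1-h)K_e$. Let $f_0$ be the largest integer with $K_{f_0}\leq\eps^3K_e$. By~\eqref{eq:K2},
\[
e-f_0\leq i_0\eqdef\lceil3\delta^{-1}\ln(1/\eps)\rceil.
\]
For small $\eps$ we have $j+i_0\leq3k$, $i_0\leq b/16$, and $2i_0\leq1/\eps$. We distinguish two cases, according to where the deficiency lies.

\emph{Case 1: $\Delta_{f_0}>\Delta_e/2$.} Then $1-h<2\eps^3$, so we are in case (b). Let $Q'$ be an independent word of type $f_0$. By the chain rule, and by conditioning on $Q'$ in its second term,
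\[
H(\sigma_e(Q+Q'))\geq H(\sigma_{f_0}(Q'))+H(\sigma_e(Q)\mid\sigma_{f_0}(Q))=hK_e+\Delta_{f_0}-(1-h)K_{f_0}\geq hK_e+\tfrac13(1-h)K_e.
\]
In the plain source, replace the blocks of level $j$ by independent copies of the leader of $\sigma_e(Q+Q')$. The syndrome still determines all the blocks. The entropy grows by at least $\frac13\pi_j(1-h)K$, and the bound on the expected weight grows by at most $\eps^3\pi_jcK$. This gives~\eqref{eq:goal} with $\beta=\eps^3\pi_j\geq\gamma$.

\emph{Case 2: $\Delta_{f_0}\leq\Delta_e/2$.} Then $\Delta_f-\Delta_{f-1}\geq\eps\Delta_e$ for some $f=e-i$ with $f_0<f\leq e$. Apply Lemma~\ref{lem:looks} to the invariant distribution of $\sigma_f(Q)$, with $D=\binom nf$. We have $a_1\leq hK_e$, and $D-a_1=\Delta_f-\Delta_{f-1}\geq\eps(1-h)K_e$. Since $k^{-1/20}\leq\eps^4$,
\[
\frac{a_k}{D-a_k}\leq\frac{\eps^3h}{1-h}.
\]
In case (a) this gives $a_k/D\leq\eps h$, and in case (b) it gives $1-a_k/D\geq(1-h)/(2\eps^2)$. In both cases,
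\begin{equation}
\label{eq:gain}
h-a_k/D\geq g.
\end{equation}

Following Graham and Sloane~\cite{GS}, sort the $(j+1)$-subsets of $[b-i]$ by the sum of their elements modulo $b-i$, and take a largest class. No two of its members contain a common $j$-set. Add the last $i$ elements of $[b]$ to every member, and call the resulting family $\mathcal X$. Its members have size $J+1$, where $J=j+i=d-f$. Each of them has at least $j+1\geq k$ \emph{private} $j$-subsets, which lie in no other member. As $j\leq\frac58b\leq\frac23(b-i)$,
\[
|\mathcal X|\geq\frac1{j+1}\binom{b-i-1}{j}\geq\frac{3^{-i_0}}{3k}\binom bj.
\]
Also $D\geq\delta K_f>\delta\eps^3K_e$. Consequently,
\[
\beta\eqdef\frac{|\mathcal X|D}{K}\geq\frac{\delta\eps^33^{-i_0}}{9k^2}\geq\gamma.
\]

In the plain source, the blocks $x\in\mathcal X$ have type $f-1$. Give them type $f$ instead. The entropy of the word $U$ grows by $\beta hK$, and the bound on its expected weight grows by $\beta cK$. By~\eqref{eq:gain}, in order to obtain~\eqref{eq:goal} it remains to prove that
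\begin{equation}
\label{eq:amb}
H(U\mid\sigma_d(U))\leq|\mathcal X|\,a_k.
\end{equation}

By~\eqref{eq:tri}, $\sigma_d(U)$ determines every block of level above $J$ that is not in $\mathcal X$, and it determines $\sigma_{f-1}(U_x)$ for $x\in\mathcal X$. For a $j$-set $S$, consider the polynomial
\[
q_S(x)=\sum_{T\supseteq S,\ |T|\leq J}x^T.
\]
Among the points of weight at most $J$, it equals $1$ only at $S$. At a point $x$ of weight $J+1$, it equals $1$ if and only if $x\supseteq S$. Since $\deg q_S\leq d-f$, the sum $\sum_xq_S(x)\sigma_f(U_x)$ is determined by $\sigma_d(U)$. Subtracting the known blocks, we learn
\[
\sigma_f(U_S)+\sum_{x\in\mathcal X,\ x\supseteq S}\sigma_f(U_x).
\]
Fix $x\in\mathcal X$, let $S_1,\dots,S_k$ be private subsets of $x$, and put $Z_l=\sigma_f(U_{S_l})$. These are independent copies of $\sigma_f(Q)$. We know all the sums $Z_l+\sigma_f(U_x)$, as well as $\sigma_{f-1}(U_x)$, and hence we know the variable $T_k$ of Lemma~\ref{lem:looks}. It follows that
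\[
H(U_x\mid\sigma_d(U))=H(\sigma_f(U_x)\mid\sigma_d(U))=H(Z_1\mid\sigma_d(U))\leq a_k.
\]
Once the blocks in $\mathcal X$ are known, \eqref{eq:tri} determines all the others. This proves~\eqref{eq:amb}.
\end{IEEEproof}

Iterating the lemma, we cover almost all the syndromes.

\begin{prop}
\label{prop:almost}
There is an absolute constant $C_0$ with the following property. Fix $\delta>0$, let $(\log m)^{C_0}\leq d\leq(\frac12-\delta)m$, and write $K=K(d,m)$ and $L=L(d,m)$. Then, uniformly in $d$, all but a fraction $2^{-K/m^3}$ of the syndromes in $V(d,m)$ have weight at most $(1+o(1))K/L$. In particular, $\rho_1(d,m)\leq(2+o(1))K/L$.
\end{prop}
\begin{IEEEproof}
We use Lemma~\ref{lem:round} with $\delta/2$ in place of $\delta$, and with $\eps=(\log m)^{-3}$, so that $k$ is polylogarithmic in $m$. We may assume $d\geq k^6$. Indeed, this holds for large $m$ if $d>m/4$. If $d\leq m/4$ we may take $\delta=\frac14$, and then an absolute $C_0$ ensures it.

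Let $h_0=2^{-2\log^2m}$ and $c_0=h_0/(L-5m/k)$. Starting from $(h_0,c_0)$, iterate the map $(h,c)\mapsto(h',c')$ of Lemma~\ref{lem:round} until $h\geq1-m^{-3}$. There are $O(\gamma^{-1}\log^2m)$ steps of kind (a), each multiplying $c/h$ by at most $1+2\eps\gamma$. They are followed by $O(\gamma^{-1}\log m)$ steps of kind (b), each multiplying $c$ by $1+\eps\gamma$. Thus the number of steps, $\nu_0$, is at most $k^4$. By~\eqref{eq:K2}, the final value of $c$ is at most $(1+o(1))/L$.

For $0\leq\nu\leq\nu_0$, let $\mathcal R_\nu$ be the set of pairs $(e,n)$ with
\[
d-3k\nu\leq e\leq d,\qquad m-5k\nu m/d\leq n\leq m.
\]
For large $m$, all these pairs satisfy $d/2\leq e\leq(\frac12-\frac\delta2)n$ and $L(e,n)\geq L-(m-n)\geq L-5m/k$. By Lemma~\ref{lem:base}, every pair in $\mathcal R_{\nu_0}$ has an $(h_0,c_0)$-source. For a pair in $\mathcal R_\nu$, Lemma~\ref{lem:round} needs sources only for pairs in $\mathcal R_{\nu+1}$. By induction, $(d,m)$ has a $(1-m^{-3},(1+o(1))/L)$-source $Z$.

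In a basis of $V(d,m)$ made of columns, the function $\|\cdot\|$ is $1$-Lipschitz. Lemma~\ref{lem:conc} shows that all but a fraction $\exp(-2K/m^3)$ of the syndromes have weight at most $\E\|Z\|+2Km^{-3/2}\leq(1+o(1))K/L$. Since $K\geq2^d>m^3$, these syndromes form more than half of the space, and so every syndrome is a sum of two of them.
\end{IEEEproof}

It remains to remove the factor of $2$.

\begin{theorem}
\label{th:main}
There is an absolute constant $C$ with the following property. Fix $\delta>0$, and let $(\log m)^C\leq m-r\leq(\frac12-\delta)m$ and $t=o(m)$. Then, uniformly in $r$,
\[
R_t(r,m)=(1+o(1))\,\frac{tK}{\log_2(2^m/K)},\qquad\text{where }K=\sum_{i=0}^{m-r-1}\binom mi.
\]
\end{theorem}
\begin{IEEEproof}
Take $C=C_0+1$, $d=m-r-1$, and $L=L(d,m)$. The lower bound follows from Lemma~\ref{lem:lower} and~\eqref{eq:K2}, and for the upper bound we may take $t=1$. Fix a small $\zeta\leq\delta/2$, and put $b=\lfloor\zeta m\rfloor$, $n=m-b$, and $\mu=bd/m$. Implied constants may depend on $\delta$ and $\zeta$.

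Call a level $j$ \emph{typical} if $|j-\mu|\leq\zeta\mu$. For a typical $j$, let $e=d-j$, let $f$ be the largest integer with $K(f,n)\leq\zeta K(e,n)$, and let $J=d-f-1$. By~\eqref{eq:K2}, $j\leq J\leq j+O(1)$. For large $m$, Proposition~\ref{prop:almost} applies, with $\delta/2$, to each of the pairs $(e,n)$, $(f,n)$, and $(J,b)$. Note that $L(f,n)\geq L(e,n)\geq L-\zeta m$.

Let $B\subseteq V(e,n)$ be the set of light syndromes given by Proposition~\ref{prop:almost}, and let $N$ be the kernel of $V(e,n)\to V(f,n)$. In some coset of $N$, the set $B$ misses at most a fraction $2^{-K(e,n)/n^3}$. By Lemma~\ref{lem:greedy}, this coset is contained in $B+W$, for a subspace $W\subseteq N$ of dimension $O(\log m)$. Any syndrome can be moved into this coset by adding the syndrome of a word of weight at most $\rho_1(f,n)\leq(2+o(1))\zeta K(e,n)/(L-\zeta m)$. Let $g_{j,1},g_{j,2},\dots$ be the leaders of a basis of $W$. They satisfy
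\begin{equation}
\label{eq:g}
\sigma_f(g_{j,l})=0,\qquad \wt(g_{j,l})\leq\rho_1(e,n)=O(K(e,n)/m)=O(K(d-J,n)/m),
\end{equation}
where the last step uses the maximality of $f$. We have shown that every element of $V(e,n)$ equals $\sigma_e(a+g)$, where $g$ is a linear combination of the words $g_{j,l}$, and
\[
\wt(a)\leq(1+3\zeta)\,\frac{K(e,n)}{L-\zeta m}.
\]

Now let $z\in V(d,m)$ be arbitrary, and solve~\eqref{eq:tri} in decreasing order of level. At a typical level use the representation just found. At any other level $j$ use leaders, whose weight is at most $K(d-j,n)$. By Lemma~\ref{lem:levels}, these other levels contribute a weight of $o(K/m)$ in total. We obtain a word with syndrome $z$ of the form
\[
A(x,y)+\sum_{j,l}u_{j,l}(x)\,g_{j,l}(y),\qquad \wt(A)\leq\frac{(1+3\zeta)K}{L-\zeta m}+o(K/m),
\]
where $j$ runs over the typical levels, and the $u_{j,l}$ are words on $\F_2^b$.

The syndrome of $u(x)g(y)$ at the monomial $x^Sy^T$ is the product of the syndromes of $u$ at $S$ and of $g$ at $T$. By~\eqref{eq:g}, the syndrome $\sigma_d$ of $u_{j,l}(x)g_{j,l}(y)$ therefore depends on $u_{j,l}$ only through $\sigma_J(u_{j,l})$. So we may replace $u_{j,l}$ by the leader of $\sigma_J(u_{j,l})$. By Proposition~\ref{prop:almost} and~\eqref{eq:K2}, this leader has weight $O(\binom bJ/m)$. The product then has weight
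\[
O\Big(\binom bJ\frac{K(d-J,n)}{m^2}\Big)=O\Big(\frac{\pi_JK}{m^2}\Big).
\]
Each $J$ arises from $O(1)$ levels $j$, and there are $O(\log m)$ values of $l$. All the products together thus have weight $O(K\log m/m^2)$. Hence
\[
\|z\|\leq\frac{(1+3\zeta)K}{L-\zeta m}+o(K/m).
\]
Since $L=\Omega_\delta(m)$ and $\zeta$ is arbitrary, the theorem follows.
\end{IEEEproof}

\begin{corollary}
\label{cor:alpha}
Let $\frac12<\alpha<1$ be a constant, let $\alpha m$ be an integer, and let $t=o(m)$. Then
\[
R_t(\alpha m,m)=(1+o(1))\,\frac{t}{(2\alpha-1)(1-H_2(\alpha))}\sqrt{\frac{1-\alpha}{2\pi\alpha}}\cdot\frac{2^{mH_2(\alpha)}}{m^{3/2}}.
\]
\end{corollary}
\begin{IEEEproof}
The redundancy is $K=(1+o(1))\binom m{\alpha m}\sum_{i\geq1}\big(\frac{1-\alpha}{\alpha}\big)^i=(1+o(1))\frac{1-\alpha}{2\alpha-1}\binom m{\alpha m}$. Apply Theorem~\ref{th:main} and Stirling's formula.
\end{IEEEproof}

\begin{table}[t]
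\caption{The ratio of the upper bound on $R_t(r,m)$ to the ball-covering bound, for constant $t$}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{l|l|l|l}
\hline\hline
Regime & Previously & This paper & \\ \hline
$r=\alpha m$, $\frac12<\alpha<1$ & $O(m)$ & $1+o(1)$ & Corollary~\ref{cor:alpha} \\ \hline
$(\log m)^C\leq m-r\leq(\frac12-\delta)m$ & unbounded & $1+o(1)$ & Theorem~\ref{th:main} \\ \hline
$r=m-s$, $s\geq4$ constant & $s-1+o(1)$ & $\frac{s-1}{s-2}+o(1)$ & Theorem~\ref{th:fixed} \\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusion}
\label{sec:conc}

We have found the leading term of $R_t(r,m)$ for all high-rate Reed-Muller codes in which $m-r$ is at least a fixed power of $\log m$ and $r/m$ stays away from $\frac12$. In this range no binary linear code with the same length and dimension has an asymptotically smaller covering radius. Moreover, $R_t(r,m)=(1+o(1))\,tR_1(r,m)$ for $t=o(m)$, so answering $o(m)$ queries together saves only a vanishing fraction of the accesses.

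Several questions remain. For constant $s\geq4$ we have not determined the leading constant of $R_t(m-s,m)$. For example, $R_1(m-4,m)/m^2$ is now known to lie asymptotically between $\frac16$ and $\frac14$. The factor $\frac{s-1}{s-2}$ arises because the points chosen late in the recursion are confined to small subspaces. For $s=3$ and $t=1$ this loss is real~\cite{McL}. On the other hand, in the analogous algebraic problem for three-way tensors, the maximal rank is asymptotically equal to the generic one~\cite{BM}, which suggests that the lower bound is the truth for $s\geq4$. Our two theorems also leave a gap between constant and polylogarithmic values of $m-r$.

Finally, the proofs are not algorithmic. It would be interesting to know whether a polynomial-time covering algorithm, in the sense of~\cite{EWS}, can attain the radius of Theorem~\ref{th:main}.

\begin{thebibliography}{99}

\bibitem{AS} E.~Abbe and C.~Sandon, ``A proof that Reed-Muller codes achieve Shannon capacity on symmetric channels,'' in \emph{Proc. IEEE FOCS}, 2023.

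\bibitem{ASSV} E.~Abbe, C.~Sandon, V.~Shashkov, and M.~Viazovska, ``Polynomial Freiman-Ruzsa, Reed-Muller codes and Shannon capacity,'' arXiv:2411.13493.

\bibitem{Ari} E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, pp.~3051--3073, 2009.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BM} J.~Buczy\'nski and M.~Micha{\l}ek, ``The asymptotics of maximal rank of three-way tensors,'' arXiv:2611.34052.

\bibitem{CG} B.~Chor and O.~Goldreich, ``Unbiased bits from sources of weak randomness and probabilistic communication complexity,'' \emph{SIAM J. Comput.}, vol.~17, no.~2, pp.~230--261, 1988.

\bibitem{Coh} G.~Cohen, ``A nonconstructive upper bound on covering radius,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, pp.~352--353, 1983.

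\bibitem{CHLL} G.~Cohen, I.~Honkala, S.~Litsyn, and A.~Lobstein, \emph{Covering Codes}. North-Holland, 1997.

\bibitem{CL} G.~Cohen and S.~Litsyn, ``On the covering radius of Reed-Muller codes,'' \emph{Discrete Math.}, vol.~106/107, pp.~147--155, 1992.

\bibitem{DMT} R.~Dougherty, R.~D. Mauldin, and M.~Tiefenbruck, ``The covering radius of the Reed-Muller code $RM(m-4,m)$ in $RM(m-3,m)$,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, pp.~560--571, 2022.

\bibitem{EFS} D.~Elimelech, M.~Firer, and M.~Schwartz, ``The generalized covering radii of linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~12, pp.~8070--8085, 2021.

\bibitem{EWS} D.~Elimelech, H.~Wei, and M.~Schwartz, ``On the generalized covering radii of Reed-Muller codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~7, pp.~4378--4391, 2022; arXiv:2107.09902.

\bibitem{GLSS} D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan, ``A tail bound for read-$k$ families of functions,'' \emph{Random Structures Algorithms}, vol.~47, no.~1, pp.~99--108, 2015.

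\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, no.~2, pp.~515--549, 2025.

\bibitem{GS} R.~L. Graham and N.~J.~A. Sloane, ``Lower bounds for constant weight codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~26, no.~1, pp.~37--43, 1980.

\bibitem{LR} B.~Langton and N.~Raviv, ``A generalized covering algorithm for chained codes,'' in \emph{Proc. IEEE ISIT}, 2023; arXiv:2305.05157.

\bibitem{LSW} H.~Li, C.~Shangguan, and H.~Wei, ``The optimal asymptotic rate of generalized covering codes,'' arXiv:2608.24856.

\bibitem{McL} A.~McLoughlin, ``The covering radius of the $(m-3)$rd order Reed-Muller codes and a lower bound on the $(m-4)$th order Reed-Muller codes,'' \emph{SIAM J. Appl. Math.}, vol.~37, no.~2, pp.~419--422, 1979.

\bibitem{RP} G.~Reeves and H.~D. Pfister, ``Reed-Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~2, pp.~920--949, 2024.

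\end{thebibliography}

\end{document}
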